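# General position subsets of planar point sets with few points on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,s)$ be the largest integer such that every set of $n$ points in $\mathbb R^2$ with at most $s$ on a line contains $f(n,s)$ points with no three collinear. Balogh and Solymosi proved that $f(n,3)\le n^{5/6+o(1)}$. We prove $f(n,3)=O(n^{5/6}(\log n)^{1/6})$ and $f(n,4)=O(n^{5/6})$. Using a new configuration over $\mathbb Z[\sqrt2]$, we also improve the best known upper bound on $f(n,s)$ by a power of $n$ throughout the range $n^{\varepsilon}\le s\le n^{1/2-\varepsilon}$.

## 1. Introduction

Call a set of points in $\mathbb R^d$ *independent* if no three of them are collinear. Logarithms are natural, and all implied constants are absolute.

### Previous results

Erdős asked for the order of $f(n,3)$, which is called $\alpha(n)$ in [3]. Füredi [4] proved that $f(n,3)=\Omega(\sqrt{n\log n})$ and $f(n,3)=o(n)$. The best previous upper bound is the main theorem of Balogh and Solymosi [3]:
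$$f(n,3)\le n^{5/6+o(1)}. \tag{1}$$
Roche-Newton [8] recently obtained the exponent $4/5$ for a dual problem about affine line arrangements. As he points out, this does not improve (1), because his arrangements contain large parallel classes, which dualise to large collinear sets.

Payne and Wood [7] initiated the study of growing $s$. The best previous upper bounds are due to Balogh, Clemen, Dumitrescu and Liu [1], who extended (1) to
$$f(n,s)\le \frac{n^{5/6+o(1)}}{\sqrt s}\quad(3\le s\le n^{1/3}),\qquad f(n,s)=O(n/s)\quad(n^{1/3}\le s\le n). \tag{2}$$
In the other direction, $f(n,s)=\Omega(\sqrt n)$ for $s\le\sqrt n$ [10].

### New results

**Theorem 1.** We have
$$f(n,3)=O\big(n^{5/6}(\log n)^{1/6}\big).$$
Moreover, $f(n,s)=O(n^{5/6}/\sqrt s)$ for $4\le s\le n^{1/3}$.

**Theorem 2.** For $3\le s\le\sqrt n$,
$$f(n,s)=O\Big(\max\big\{(n/s)^{5/6},\ n^{4/5}s^{-3/5}\big\}\,\log^2 n\Big).$$

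For $s=n^\sigma$, the exponents of $n$ compare as follows.

| Range | Previous bound (2) | Theorem 2 |
|---|---|---|
| $0<\sigma\le 1/7$ | $5/6-\sigma/2$ | $5/6-5\sigma/6$ |
| $1/7\le\sigma\le1/3$ | $5/6-\sigma/2$ | $4/5-3\sigma/5$ |
| $1/3\le\sigma<1/2$ | $1-\sigma$ | $4/5-3\sigma/5$ |

The new exponent is strictly smaller for every $0<\sigma<1/2$. For example, at $s=n^{1/3}$ it drops from $2/3$ to $3/5$. For $\sigma\ge1/2$ the exponent in (2) is already optimal [1, 7].

We do not lower the exponent $5/6$ for $s=3$, or for any fixed $s$. In that case our improvement is in the lower-order factor only.

### Method and credit

Both proofs follow the scheme of [3]: take a random subset of a structured set, and control its independent subsets with hypergraph containers [2, 9]. As in [1], we apply containers repeatedly to well-distributed families of collinear triples.

For Theorem 1 we count independent sets in $[m]^3$ without logarithmic loss, using fingerprints whose sizes change geometrically. This device goes back to Morris and Saxton [6].

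The main new ingredient, used for Theorem 2, is Proposition 6. It gives a planar set with polynomially many directions in which the average line is, up to a constant, as rich as the richest line of the set. The set is a lift of a Baer subplane of $\mathbb F_{q^2}^2$ to $\mathbb Z[\sqrt2]^2$, and an anisotropic form excludes richer lines. Grids over quadratic rings were used in incidence geometry by Guth and Silier [5].

## 2. One container step

For a hypergraph $\mathcal H$, let $e(\mathcal H)$ be its number of edges, and let $\Delta_j$ be the maximum number of edges containing $j$ given vertices. We use the 3-uniform case of [2, Proposition 3.1].

**Lemma 3 (Balogh–Morris–Samotij).** For every $c>0$ there is $\delta\in(0,1)$ with the following property. Let $0<\tau<1$, and let $\mathcal H$ be a 3-uniform hypergraph on $U$, with at least one edge, such that
$$\Delta_j\le c\,\tau^{j-1}e(\mathcal H)/|U|\qquad (j=1,2,3).$$
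Then there are a family $\mathcal S$ of subsets of $U$, each of size at most $2\tau|U|$, and sets $F(T)\subseteq U$ for $T\in\mathcal S$, each of size at most $(1-\delta)|U|$, such that every $I\subseteq U$ containing no edge satisfies $T\subseteq I\subseteq T\cup F(T)$ for some $T\in\mathcal S$.

From now on, $\delta$ is the constant corresponding to $c=54$.

**Lemma 4.** Let $U\subset\mathbb R^d$ be finite and nonempty. Suppose that in each of $D\ge1$ distinct directions, $U$ is covered by at most $L$ parallel lines, and that $|U|\ge 6L$. Then every independent $I\subseteq U$ has a subset $T$ with
$$|T|\le 6L/\sqrt D,\qquad I\subseteq T\cup F_U(T),$$
where $F_U(T)\subseteq U\setminus T$ depends only on $U$ and $T$, and $|F_U(T)|\le(1-\delta)|U|$.

*Proof.* Put $u=|U|$ and $t=\lfloor u/(2L)\rfloor\ge3$. For each direction, split the points of $U$ on each covering line into blocks of size $t$, leaving fewer than $t$ points over. At most $Lt\le u/2$ points are left over, so each direction yields at least $u/(2t)$ blocks.

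Let $\mathcal H$ consist of all triples contained in a block. Every edge is a collinear triple, and two points lie in at most one common block. Hence
$$\frac{e(\mathcal H)}u\ge\frac{D(t-1)(t-2)}{12},\qquad \Delta_1\le D\binom{t-1}2,\qquad \Delta_2\le t-2,\qquad\Delta_3=1.$$
Take $\tau=1/(t\sqrt D)$. Since $t\ge3$,
$$\Delta_1\le 6\,\frac{e(\mathcal H)}u,\qquad \Delta_2\le18\,\tau\frac{e(\mathcal H)}u,\qquad \Delta_3\le54\,\tau^2\frac{e(\mathcal H)}u.$$
Apply Lemma 3 and set $F_U(T)=F(T)\setminus T$. Finally, $u<2L(t+1)\le 8Lt/3$, so $2\tau u\le6L/\sqrt D$. ∎

## 3. Proof of Theorem 1

**Proposition 5.** There is an absolute constant $A$ such that, for all positive integers $m$ and $k$, the grid $[m]^3$ has at most $(Am^6/k^3)^k$ independent subsets of size $k$.

*Proof.* The grid is covered by $m^2$ lines, so we may assume $k\le2m^2$.

*One step.* Let $U\subseteq[m]^3$ with $|U|\ge18m^2$, and put
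$$r=\lfloor |U|/(18m^2)\rfloor\ge |U|/(36m^2).$$
The number of primitive vectors in $[r]^3$ is at least $r^3(1-\sum_{d\ge2}d^{-3})\ge r^3/2$, and these vectors have distinct directions.

Let $v$ be one of them. Every line in direction $v$ that meets the grid contains a grid point $x$ with $x-v\notin[m]^3$. Some coordinate of $x$ is at most $r$, so there are at most $3rm^2$ such lines. Thus Lemma 4 applies with $L=3rm^2$ and $D\ge r^3/2$, and gives
$$|T|\le \frac{18\sqrt2\,m^2}{\sqrt r}\le\frac{160\,m^3}{\sqrt{|U|}}. \tag{3}$$

*Iteration.* Put $\rho=1/(1-\delta)$ and $u=72m^6/k^2\ge18m^2$. Let $J$ be the least nonnegative integer with $\rho^Ju\ge m^3$.

Given an independent $k$-set $I$, start with $U_J=[m]^3$. For $j=J,\dots,1$ proceed as follows.

* If $|U_j|\le\rho^{j-1}u$, put $T_j=\emptyset$ and $U_{j-1}=U_j$.
* Otherwise, apply the step above to $I\cap U_j\subseteq U_j$ to obtain $T_j$, and put $U_{j-1}=F_{U_j}(T_j)$.

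Finally, put $T_0=I\cap U_0$.

Then $I$ is the disjoint union of $T_0,\dots,T_J$. We have $T_j\subseteq U_j$ and $|U_j|\le\rho^ju$, and $U_j$ is determined by $T_J,\dots,T_{j+1}$. Write $t_j=|T_j|$. By (3) and the inequality $m^3/\sqrt u\le k$,
$$\sum_j jt_j\le160k\sum_{j\ge1}j\rho^{-(j-1)/2}=Ck$$
for an absolute constant $C$.

*Counting.* Choose $T_J,\dots,T_0$ in this order. The number of sets $I$ with a given sequence $(t_j)$ is at most
$$\prod_{j=0}^J\frac{(\rho^ju)^{t_j}}{t_j!}\le u^k\rho^{2Ck}\prod_{j=0}^J\frac{\rho^{-jt_j}}{t_j!}.$$
Sum over all sequences with $\sum t_j=k$. By the multinomial theorem and the identity $\sum_{j\ge0}\rho^{-j}=1/\delta$, the total is at most
$$\frac{(u\rho^{2C}/\delta)^k}{k!}\le\Big(\frac{72e\rho^{2C}}{\delta}\cdot\frac{m^6}{k^3}\Big)^k.\qquad∎$$

*Proof of Theorem 1.* We may assume that $n$ is large. Put
$$\lambda=\begin{cases}\frac1{20}(\log n)^{-1/3}&\text{if }s=3,\\[2pt] s/100&\text{if }4\le s\le n^{1/3},\end{cases}\qquad m=\big\lceil2\sqrt{n/\lambda}\,\big\rceil,\qquad p=\frac\lambda m.$$
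Since $\lambda^3\le n$, we have $p<1$. Let $R$ contain each point of $[m]^3$ independently with probability $p$. Its expected size is $\mu=\lambda m^2\ge4n$.

Call $x\in R$ *bad* if some line through $x$ contains $s$ other points of $R$. Up to sign, at most $13r^2$ primitive vectors have sup norm $r$. A line through $x$ in such a direction contains at most $m/r$ other grid points. Therefore
$$\Pr(x\text{ is bad}\mid x\in R)\le\sum_{r=1}^m13r^2\Big(\frac{epm}{rs}\Big)^s=13\Big(\frac{e\lambda}s\Big)^s\sum_{r=1}^m r^{2-s}\le\frac1{100}.$$
Here the last sum is at most $2\log n$ if $s=3$, and at most $2$ if $s\ge4$.

Let $k=\lceil(2Ap)^{1/3}m^2\rceil$. Then:

* by Chebyshev's inequality, $|R|<\mu/2$ with probability $o(1)$;
* by Markov's inequality, there are more than $\mu/4$ bad points with probability at most $1/25$;
* by Proposition 5, $R$ contains an independent $k$-set with probability at most $(Apm^6/k^3)^k\le1/2$.

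Choose $R$ for which none of these events occurs. Delete its bad points and keep exactly $n$ of the rest. The resulting set has at most $s$ points on any line and no independent $k$-subset.

A generic linear map $\mathbb R^3\to\mathbb R^2$ is injective on this set and preserves both collinearity and non-collinearity of its triples. Hence
$$f(n,s)<k=O(\lambda^{1/3}m^{5/3})=O(n^{5/6}\lambda^{-1/2}),$$
which gives both assertions. ∎

## 4. A configuration with many rich directions

**Proposition 6.** Let $q\equiv5\pmod 8$ be a prime, and let $b\ge\sqrt q$ be an integer. There is a set $V\subset\mathbb R^2$ such that:

1. $|V|=q^2b^4$;
2. in each of $q+1$ distinct directions, $V$ is covered by at most $169q^2b^2$ parallel lines;
3. every line contains at most $150b^2$ points of $V$.

*Proof.* Let $\mathcal O=\mathbb Z[\sqrt2]\subset\mathbb R$, a principal ideal domain. For $z=i+j\sqrt2\in\mathcal O$, call $i$ and $j$ the *coefficients* of $z$, and write $\bar z=i-j\sqrt2$. Congruences below are modulo $q\mathcal O$ unless stated otherwise.

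Since $2$ is a non-residue modulo $q$, we have $\mathcal O/q\mathcal O=\mathbb F_{q^2}$, and conjugation induces the nontrivial automorphism of this field. Every fibre of the norm map $\mathbb F_{q^2}^*\to\mathbb F_q^*$ has size $q+1$. In particular,
$$\Sigma=\{\sigma\in\mathbb F_{q^2}:\sigma\bar\sigma=3\}$$
has $q+1$ elements.

We use the following fact twice.

> **Fact.** For $\alpha,\beta\in\mathbb F_{q^2}$, the $\mathbb F_q$-linear map $z\mapsto\alpha z-\beta\bar z$ has determinant $\alpha\bar\alpha-\beta\bar\beta$. It is the zero map only if $\alpha=\beta=0$.

Both claims follow by noting that the map sends the basis $1,\sqrt2$ to $\alpha-\beta,\ \sqrt2(\alpha+\beta)$.

**Construction and part 1.** Fix $\omega\in\Sigma$, and define
$$\Lambda=\{(x,y)\in\mathcal O^2:y\equiv\omega\bar x\},\qquad B=\{i+j\sqrt2:i,j\in\mathbb Z,\ 0\le i,j<qb\}.$$
The set $\Lambda$ is an additive group. Put
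$$V=\Lambda\cap(B\times B).$$
There are $q^2b^2$ choices of $x\in B$, and each allows exactly $b^2$ choices of $y$. This proves part 1.

**Part 2.** Fix $\sigma\in\Sigma$. More than $q^2$ pairs $(x,y)\in\mathcal O^2$ have all four coefficients in $[0,\sqrt q]$. Two of them give the same residue $y-\sigma x$. Their difference is a nonzero vector $v=(v_1,v_2)$ with
$$v_2\equiv\sigma v_1$$
and with all coefficients at most $\sqrt q$ in absolute value. We have $v_1\not\equiv0$, since otherwise all four coefficients would be divisible by $q$, and hence zero.

Suppose that the vectors $v,v'$ obtained from $\sigma,\sigma'$ are parallel in $\mathbb R^2$. Then
$$0=v_1v_2'-v_1'v_2\equiv v_1v_1'(\sigma'-\sigma),$$
so $\sigma=\sigma'$. We therefore obtain $q+1$ distinct directions.

The lines in direction $v$ are the level sets of $\varphi(x,y)=v_2x-v_1y$. For $(x,y)\in V$, both coefficients of $\varphi(x,y)$ are at most $6q^{3/2}b$ in absolute value, and
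$$\varphi(x,y)\equiv v_1(\sigma x-\omega\bar x).$$
Since $\sigma\bar\sigma=\omega\bar\omega$, the Fact shows that the right-hand side takes at most $q$ values in $\mathbb F_{q^2}$. Each residue class contains at most $(12b\sqrt q+1)^2\le169qb^2$ elements with coefficients in the stated range. Hence $|\varphi(V)|\le169q^2b^2$, proving part 2.

**Part 3.** For $w=(x,y)\in\mathcal O^2$, write $\bar w=(\bar x,\bar y)$ and
$$H(w)=y\bar y-3x\bar x\in\mathbb Z.$$
Let $\|\cdot\|$ be the sup norm on $\mathbb R^2$. We claim that
$$|H(w)|\le4\|w\|\|\bar w\|,\qquad q\mid H(w)\ \text{ if }w\in\Lambda,\qquad H(w)\ne0\ \text{ if }w\ne0. \tag{4}$$
The first statement is immediate, and the second follows from $\omega\bar\omega=3$. For the third, note that $3$ divides $i^2-2j^2$ only when it divides both $i$ and $j$. So for $z\ne0$, the nonzero integer $z\bar z$ has even 3-adic valuation. Thus $y\bar y=3x\bar x$ forces $x=y=0$.

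Let $\ell$ be a line containing at least two points of $V$, and fix $w_0\in\ell\cap V$. Since $\mathcal O$ is a principal ideal domain, $\ell$ has a direction vector $v=(v_1,v_2)$ with $v_1,v_2$ coprime in $\mathcal O$. By Bézout's identity, every point of $\ell\cap V$ has the form $w_0+zv$ with $z\in\mathcal O$. Moreover, $z$ lies in the additive group
$$G=\{z\in\mathcal O:zv\in\Lambda\}=\{z\in\mathcal O:v_2z-\omega\bar v_1\bar z\equiv0\}.$$

By the Fact, the linear map defining $G$ is nonzero and has determinant $H(v)$ modulo $q$. If $q\nmid H(v)$, then $[\mathcal O:G]=q^2$. If $q\mid H(v)$, then $[\mathcal O:G]=q$, and $|H(v)|\ge q$ by (4). In both cases,
$$[\mathcal O:G]\cdot|H(v)|\ge q^2. \tag{5}$$

Define the injective additive map
$$\psi:\mathcal O\to\mathbb R^2,\qquad\psi(z)=(z\|v\|,\ \bar z\|\bar v\|).$$
By (4) and (5), the lattice $\psi(G)$ has covolume
$$2\sqrt2\,[\mathcal O:G]\,\|v\|\|\bar v\|\ge q^2/2. \tag{6}$$
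For nonzero $z\in G$, applying (4) to $zv\in\Lambda$ gives
$$q\le|H(zv)|\le4\|\psi(z)\|^2. \tag{7}$$

Let $X=\{\psi(z):w_0+zv\in V\}\subseteq\psi(G)$, so that $|X|=|\ell\cap V|$. If $zv\in V-V$, then both $\|zv\|$ and $\|\bar z\bar v\|$ are at most $(1+\sqrt2)qb$. Hence $X\subseteq[-3qb,3qb]^2$. There are two cases.

* Suppose that $X$ lies on a line. By (7), consecutive points are at distance at least $\sqrt q/2$ in the sup norm. So $|X|\le1+12b\sqrt q\le13b^2$.
* Otherwise, triangulate the convex hull of $X$ using all its points. There are at least $|X|-2$ triangles, each of area at least $q^2/4$ by (6). The square has area $36q^2b^2$, so $|X|\le144b^2+2$.

In both cases $|X|\le150b^2$, proving part 3. ∎

## 5. Proof of Theorem 2

We may assume that $n$ is large. If $s<30\log n$, then Theorem 1 gives
$$f(n,s)\le f(n,3)=O\big((n/s)^{5/6}\log n\big).$$
So assume $30\log n\le s\le\sqrt n$.

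**Parameters.** Put
$$Q=\min\{(n/s)^{1/3},\ (n/s^2)^{2/5}\}\ge1,\qquad M=\frac{n}{s\sqrt Q}=\max\{(n/s)^{5/6},\ n^{4/5}s^{-3/5}\}.$$
We must show that $f(n,s)=O(M\log^2n)$. The definition of $Q$ gives
$$\frac n{sQ^2}\ge\max\{Q,s\},\qquad sQ^2\le M. \tag{8}$$

By the prime number theorem for arithmetic progressions, there is an absolute constant $C_0\ge600$ such that $[Q,C_0Q]$ contains a prime $q\equiv5\pmod8$. Let
$$b=\Big\lceil\sqrt{C_0n/(sQ^2)}\Big\rceil.$$
By (8), $b^2\ge\max\{q,s\}$. Take $V$ from Proposition 6, and set
$$N=|V|=q^2b^4,\qquad L=169q^2b^2,\qquad p=\frac s{300b^2}<1.$$
Then $L=O(n/s)$ and $N=O(n^2)$. Also,
$$pN\ge2n,\qquad pL=O(sQ^2)=O(M),\qquad L/\sqrt q=O(M). \tag{9}$$

**Containers.** Let $I\subseteq V$ be independent. Start with $U=V$. While $|U|\ge6L$, apply Lemma 4 to $I\cap U$ with $D=q+1$, and replace $U$ by $F_U(T)$. Part 2 of Proposition 6 supplies the required coverings for every $U\subseteq V$.

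The process ends after at most $J=\lceil\delta^{-1}\log N\rceil$ steps, and each set $T$ has size at most $a=6L/\sqrt q$. The final set $U$ is determined by the sequence of sets $T$. Padding this sequence with empty sets, we see that there are at most $(N+1)^{aJ}$ possibilities for it.

We thus obtain a family $\mathcal U$ of subsets of $V$, each of size less than $6L$, with
$$\log|\mathcal U|\le aJ\log(N+1)=O(M\log^2n).$$
Every independent $I\subseteq V$ satisfies $|I\setminus U|\le aJ=O(M\log n)$ for some $U\in\mathcal U$.

**Sampling.** Let $R$ contain each point of $V$ independently with probability $p$. Put
$$k=\big\lceil6e^2pL+\log|\mathcal U|+2\big\rceil=O(M\log^2n).$$
We bound the probabilities of three events.

* By (9) and Chebyshev's inequality, $|R|<n$ with probability $o(1)$.
* By part 3 of Proposition 6, the number of points of $R$ on a given line is binomial with mean at most $s/2$. By Chernoff's inequality, it exceeds $s$ with probability at most $e^{-s/6}\le n^{-5}$. At most $N^2=O(n^4)$ lines contain two points of $V$. So some line contains more than $s$ points of $R$ with probability $o(1)$.
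* For each $U\in\mathcal U$, we have $\Pr(|R\cap U|\ge k)\le(6epL/k)^k\le e^{-k}$. So this happens for some $U\in\mathcal U$ with probability at most $e^{-2}$.

Choose $R$ for which none of these events occurs, and keep exactly $n$ of its points. The resulting planar set has at most $s$ points on any line. Each of its independent subsets has size at most $k+aJ=O(M\log^2n)$. ∎
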